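\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ball}{\mathbf{B}}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Dense Borel subgroups of simple Lie groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of de Saxcé's theorem that the Hausdorff dimension of a dense Borel subgroup of a simple real Lie group is either zero or full.
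\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the following theorem of de Saxcé \cite{saxce}.

\begin{theorem}\label{main}
Let $G$ be a connected real Lie group with simple Lie algebra, equipped with a Riemannian metric. If $H$ is a dense Borel subgroup of $G$, then $\hd H=0$ or $\hd H=\dim G$.
\end{theorem}

The question goes back to Erd\H{o}s and Volkmann \cite{ev}, who found Borel subgroups of $\mathbb R$ of every dimension in $[0,1]$. Edgar and Miller \cite{em} and Bourgain \cite{bourgain} showed that Borel subrings of $\mathbb R$ cannot have intermediate dimension, and Lindenstrauss and de Saxcé \cite{ls} settled the case of the group $SU(2)$.

The only earlier proof of Theorem~\ref{main} known to us is the one in \cite{saxce}. Its starting point is the Product Theorem of \cite{product}, which rests on Bourgain's sum-product theorem and on Larsen--Pink inequalities. It goes on to analyse approximate subgroups and cosets by means of \L ojasiewicz's inequality, and ends with a flattening lemma. Since then, Bourgain's theorem has received short proofs \cite{gkz,osw}, and He and de Saxcé \cite{hs} have derived the Product Theorem from He's sum-product theorem in matrix algebras \cite{he}.

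We assume none of these results. Apart from basic Lie theory, our proof of Theorem~\ref{main} quotes only Frostman's Lemma and Wedderburn's theorem. With one more lemma, it also gives the quantitative theorem of \cite{saxce}, where $A$ was required to lie near the identity.

\begin{theorem}\label{quant}
For $G$ as above, there is an integer $k$, and for each $\sigma>0$ there is $\epsilon>0$, with the following property. If a Borel set $A\subset G$ generates a dense subgroup and $\sigma\leq\hd A\leq\dim G-\sigma$, then the set $A^k$ of products of $k$ elements of $A$ satisfies
$$\hd A^k\geq\hd A+\epsilon.$$
\end{theorem}

\paragraph{}
As in \cite{kt,bourgain,saxce}, we work at a small scale $\delta$. Suppose $H$ has intermediate dimension, and let $\lambda$ be a measure on $H$. A Balog--Szemerédi--Gowers argument finds a set whose powers grow slowly at scale $\delta$ and which, after translation, has $\lambda$-measure at least $\delta^{O(\epsilon)}$. The difficulty is that this set might lie close to a proper closed subgroup.

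We rule this out in advance by the choice of $\lambda$, which is essentially the law of one explicit product of commutators in independent variables. Any event of measure $\delta^{O(\epsilon)}$ contains the vertices of a box, and the second differences of our word over any box generate the algebra $E$ spanned by $\Ad G$. A counting argument in $E$ then forces fast growth. Closed subgroups never appear in the proof.

\paragraph{}
Several ideas are borrowed. Words with constants are already used in \cite{saxce} to escape from subgroups. Proposition~\ref{ring} is a weak form of He's theorem \cite{he}. We prove it by the quotient set method of Guth, Katz and Zahl \cite{gkz}, which was inspired by Garaev \cite{garaev}. That method has been extended to division algebras; see O'Regan \cite{oregan}, where left and right quotients both appear, and the references there. Passing from linear growth to growth in the group by conjugating small elements follows \cite{bg,hs}. Lemma~\ref{bsg} combines Gowers's dependent random choice \cite{gowers} with Tao's symmetry sets \cite{tao}. What we believe to be new is the measure of Section~\ref{sec:words}, and the treatment of zero divisors that lets the method of \cite{gkz} run in a matrix algebra.

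\paragraph{}
Section~\ref{sec:growth} proves the growth estimate and Section~\ref{sec:words} constructs $\lambda$. The proof of Theorem~\ref{main} is completed in Section~\ref{sec:increment}. Section~\ref{sec:positive} is needed only for Theorem~\ref{quant}.

\section{Rich sets and their products}\label{sec:growth}

Let $\g$ be the Lie algebra of $G$ and $d=\dim G$. Hausdorff dimension does not depend on the Riemannian metric, so we take the metric left-invariant. Balls are written $\ball(x,r)$. We fix a ball $U$ centred at $1$ on which $\Ad$ is bi-Lipschitz.

Let $E\subset\End\g$ be the linear span of $\Ad G$, with the operator norm, and let $n=\dim E$. It is also the unital algebra generated by $\ad\g$. As $\g$ is simple, $EX=\g$ for every nonzero $X\in\g$. Thus $E$ has a faithful irreducible module, and by Wedderburn's theorem it has no two-sided ideals other than $0$ and $E$. For $S\subset E$, let $\gen S_k$ be the set of sums of at most $k$ terms, each of which is, up to sign, a product of at most $k$ elements of $S$.

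Our estimates involve a parameter $K\geq2$, which in the end will be $\delta^{-\epsilon}$. We write $a\lesssim b$ for $a\leq CK^cb$. The exponent $c$ depends only on $G$, on the numerical parameters of the statement, and on the exponents implicit in its hypotheses. The factor $C$, like the constants in $O(\cdot)$, may also depend on the factors in the hypotheses and on any fixed maps and measures. Neither depends on $K$, on the scale, or on the sets being estimated. A positive number is \emph{small} if it is below $(CK^c)^{-1}$ for suitable constants of this kind.

Let $N(A,r)$ be the largest cardinality of an $r$-separated subset of $A$. For nonempty $A$, a bound $N(A,\delta)\gtrsim\delta^{-s}$ is trivial unless $\delta$ is small. In $E$, in $\g$, or in a bounded part of $G$, multiplying $r$ by $t\geq1$ changes $N(A,r)$ by a factor at most polynomial in $t$; we use this without comment. We also use the inequality
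\begin{equation}\label{stack}
N(AF,r)\geq N(A,3\rho)\,N(F,r)\qquad\text{for }F\subset\ball(1,\rho)\text{ and }r\leq\rho,
\end{equation}
and its additive analogue in $E$. It holds because the translates of $F$ by $3\rho$-separated points are at distance at least $\rho$ from one another.

\begin{definition}
A basis $(e_i)$ of $E$ is \emph{good} if $\|e_i\|\lesssim1$ for all $i$ and $|\det(e_1,\dots,e_n)|\gtrsim1$, for a fixed volume form on $E$. Given $\kappa\in(0,1]$, a set $B\subset U$ is \emph{$\kappa$-rich} if
\begin{enumerate}
\item $N(B,r)\gtrsim r^{-\kappa}$ for all $r>0$;
\item $\gen{\Ad B}_{4^n}$ contains a good basis.
\end{enumerate}
\end{definition}

The goal of this section is the following estimate.

\begin{proposition}\label{growth}
Given $\kappa\in(0,1]$ and $s\in(0,d)$, there is $k$ such that every symmetric $\kappa$-rich set $B$ containing $1$ satisfies $N(B^k,\delta)\gtrsim\delta^{-s}$ for all $\delta>0$.
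\end{proposition}

\subsection{Growing in the algebra}

\begin{proposition}\label{ring}
Given $\kappa\in(0,1]$ and $s\in(0,n)$, there is $k$ with the following property. Suppose that $S\subset E$ consists of elements of norm $\lesssim1$, contains a good basis, and satisfies $N(S,r)\gtrsim r^{-\kappa}$ for all $r>0$. Then $N(\gen S_k,r)\gtrsim r^{-s}$ for all $r>0$.
\end{proposition}

We would like to divide by differences of elements of $S$, but these may be zero divisors. Let $(e_i)$ be the good basis, and let $\cL$ be the family of $M=(d+1)^{n^2}$ linear maps
$$L(x)=\sum_{i,j}m_{ij}\,e_ixe_j,\qquad m_{ij}\in\{0,\dots,d\}.$$

\begin{lemma}\label{invert}
For each nonzero $x\in E$ there is $L\in\cL$ such that $L(x)$ is invertible in $E$ and $\|L(x)^{-1}\|\lesssim\|x\|^{-1}$.
\end{lemma}
\begin{proof}
We may assume $\|x\|=1$. The linear map $E\otimes E\to E$, $a\otimes b\mapsto axb$, is onto, since its image is a nonzero ideal. By compactness of the unit sphere, $1$ has a preimage of norm $O(1)$, whose coordinates in the basis $(e_i\otimes e_j)$ are $\lesssim1$. So the polynomial $(m_{ij})\mapsto\det_{\g}(\sum m_{ij}e_ixe_j)$, of degree at most $d$, equals $1$ at a real point of norm $\lesssim1$. By Lagrange interpolation, it has absolute value $\gtrsim1$ somewhere on $\{0,\dots,d\}^{n^2}$. Cramer's rule bounds the corresponding inverse, which lies in $E$ by the Cayley--Hamilton theorem.
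\end{proof}

\begin{proof}[Proof of Proposition~\ref{ring}]
Suppose that $R=\gen S_k$ satisfies
\begin{equation}\label{hyp}
N(R,r)\gtrsim r^{-\alpha}\qquad\text{for all }r>0,
\end{equation}
where $0\leq\alpha<n$, and put $\gamma=\frac{n-\alpha}{6n}$. We show that \eqref{hyp} then holds with exponent $\alpha+\kappa\gamma/M$ and a larger $k$. This is enough: starting from $\alpha=0$, the exponents so obtained tend to $n$. Fix a small $\delta$.

\smallskip
\noindent\underline{A}. \emph{The quotient set.}
Let $X$ be a maximal $\delta$-separated subset of $R-R$ containing $0$. We may assume $\#X\leq\delta^{-\alpha-\gamma}$, for otherwise the desired bound holds at scale $\delta$. Let $Y$ be a largest $\delta^\gamma$-separated subset of $S$, so that $\delta^{-\kappa\gamma}\lesssim\#Y\lesssim\delta^{-n\gamma}$. For each pair $y\neq y'$ in $Y$, choose an invertible element $L(y-y')$ by Lemma~\ref{invert}. Let $D$ be the set of these elements, and put
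$$Q=D^{-1}X\cup XD^{-1}.$$
Then $0\in Q$ and $\#Q\lesssim\delta^{-\alpha-(2n+1)\gamma}\leq\delta^{-n(1-3\gamma)}$.

\smallskip
\noindent\underline{B}. \emph{A fraction far from $Q$.}
The parallelepiped $P=\sum_i[0,1]e_i$ has volume $\gtrsim1$. Let $p\in P$ maximize $h=\dist(p,Q)$. The balls of radius $h$ around $Q$ cover $P$, so $\delta^{1-3\gamma}\lesssim h\lesssim1$. Write $p=(p'+\omega)/2$, with $p'\in P$ and $\omega$ a vertex of $P$. Choose $q\in Q$ within $h$ of $p'$, and set $t=(q+\omega)/2$. Then $\|t-p\|\leq h/2$, whence
\begin{equation}\label{far}
\|t\|\lesssim1\qquad\text{and}\qquad\dist(t,Q)\geq h/2\gtrsim\delta^{1-3\gamma}.
\end{equation}
We treat the case $q=c^{-1}x$, with $c\in D$ and $x\in X$. If $q=xc^{-1}$, reverse the order of all products below. Let $\rho\geq\delta^\gamma$ be the distance between the two points of $Y$ that gave rise to $c$. Then $\|c\|\lesssim\rho$ and $\|c^{-1}\|\lesssim\rho^{-1}$. Put $r=\delta/\rho\leq\delta^{1-\gamma}$.

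\smallskip
\noindent\underline{C}. \emph{Expansion.}
Let $R'$ be a largest $r$-separated subset of $R$. We claim that the $M$-tuples
$$\big(a_L+tL(y)\big)_{L\in\cL},\qquad (a_L)\in (R')^{\cL},\ y\in Y,$$
are $r$-separated in the supremum norm. This is clear for two tuples with the same $y$. Suppose that two tuples with $y\neq y'$ are within $r$, and look at the coordinate $L$ chosen for this pair, so that $b=L(y-y')\in D$. Then $tb$ is within $r$ of $R-R$, hence within $r+\delta$ of some $x'\in X$. This gives $\|t-x'b^{-1}\|\lesssim\delta^{1-2\gamma}$, which contradicts \eqref{far} because $\delta$ is small.

Therefore $Z=\bigcup_L(R+tL(Y))$ satisfies $N(Z,r)^M\gtrsim N(R,r)^M\,\#Y$, and so
$$N(Z,r)\gtrsim r^{-\alpha}\delta^{-\kappa\gamma/M}.$$

\smallskip
\noindent\underline{D}. \emph{Clearing the denominator.}
Since $2ct=x+c\omega$, the set $R+2cZ$ lies in $\gen S_{k'}$, with $k'$ depending only on $k$ and $G$. The elements of $2cZ$ have norm $\lesssim\rho$, and the bound on $c^{-1}$ gives $N(2cZ,\delta)\gtrsim N(Z,r)$. By \eqref{stack} and \eqref{hyp},
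$$N(R+2cZ,\delta)\gtrsim\rho^{-\alpha}r^{-\alpha}\delta^{-\kappa\gamma/M}=\delta^{-\alpha-\kappa\gamma/M},$$
as required.
\end{proof}

\subsection{Growing in the group}

Within distance $\rho$ of the identity, the group law agrees with addition up to an error $O(\rho^2)$. We use this on a bounded number of consecutive ranges of scales.

\begin{proof}[Proof of Proposition~\ref{growth}]
Choose $\eta\in(0,\frac12)$ with $(1-\eta)(d-\eta)\geq s$. By Proposition~\ref{ring}, there is $m$ such that $R=\gen{\Ad B}_m$ satisfies $N(R,r)\gtrsim r^{\eta-n}$ for all $r$. For a unit vector $X\in\g$, the map $E\to\g$, $T\mapsto TX$, is onto, and by compactness it has a right inverse of norm $O(1)$. So, for $r\leq1$, the part of $R$ mapped into a given $r$-ball contains $O(r^{d-n})$ points that are $r$-separated. Hence
\begin{equation}\label{orbit}
N(RX,r)\gtrsim r^{\eta-d}\qquad\text{for all unit }X\in\g\text{ and all }r>0.
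\end{equation}

Suppose that $B^j$ contains an element $g=\exp X$ at a small distance $\rho\asymp\|X\|$ from $1$. Each $T\in R$ is a sum of at most $m$ terms $\pm\Ad b_i$ with $b_i\in B^m$, and
$$\prod_i b_ig^{\pm1}b_i^{-1}=\exp\big(TX+O(\rho^2)\big).$$
These products form a set $F\subset B^{m(j+2m)}\cap\ball(1,O(\rho))$. By \eqref{orbit}, we have $N(F,r)\gtrsim(\rho/r)^{d-\eta}$ for $\rho^2\leq r\leq\rho$. This has two consequences, for some $j'$ depending only on $j$ and $m$. First, by \eqref{stack},
\begin{equation}\label{step}
N(B^{j'},r)\gtrsim(\rho/r)^{d-\eta}N(B^j,\rho)\qquad\text{for }\rho^2\leq r\leq\rho.
\end{equation}
Second, $F$ has a $\rho^2$-separated subset of size $\gtrsim\rho^{-d/2}$, and by comparing volumes, two of its points $f\neq f'$ are at distance $\lesssim\rho^{3/2}$. So $B^{j'}$ contains an element $f^{-1}f'$ whose distance to $1$ lies in $[\rho^2,\rho^{5/4}]$.

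Now let $\delta$ be small. The same volume comparison, applied to a largest $\delta^\eta$-separated subset of $B$, gives an element of $B^2$ at distance $\rho_0\in[\delta^\eta,\delta^{\eta\kappa/(2d)}]$ from $1$. Starting from it, we obtain elements at distances $\rho_{i+1}\in[\rho_i^2,\rho_i^{5/4}]$ from $1$. Stop at the first $i$ with $\rho_i^2\leq\delta$. Then $\delta\leq\rho_i$, and $i$ is bounded in terms of $\eta$, $\kappa$ and $d$. Multiplying the inequalities \eqref{step} along the scales $\rho_0,\dots,\rho_i,\delta$, we find, for a bounded $k$, that $N(B^k,\delta)\gtrsim(\rho_0/\delta)^{d-\eta}\geq\delta^{-s}$.
\end{proof}

\section{Nondegenerate words}\label{sec:words}

We now construct a measure for which every set of measure $\gtrsim1$ is, after translation, rich.

\begin{definition}
Let $I$ be a finite set and $w:\g^I\to G$ a smooth map with $w(0)=1$. Given vectors $(X_i)_{i\in I}$ in $\g$, denote by $\Phi_i$ and $\Phi_{ij}$, for $i\neq j$, the first and the mixed second partial derivatives at $0$ of the map
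$$\mathbb R^I\to E,\qquad (t_i)\mapsto\Ad w\big((t_iX_i)_{i\in I}\big).$$
We call $w$ \emph{nondegenerate} if, for every choice of nonzero vectors $X_i$, these derivatives generate the unital algebra $E$.
\end{definition}

\subsection{A product of commutators}

Let $g_1,\dots,g_n\in G$ be such that $\Ad g_1,\dots,\Ad g_n$ is a basis of $E$. Let $I=\{1,\dots,n\}^d$ be the set of strings of $d$ letters, ordered lexicographically. For distinct $i,j\in I$, put $g_{ij}=g_a$, where $a$ is the letter of $i$ at the first position where $i$ and $j$ differ. With $[g,h]=ghg^{-1}h^{-1}$, and the factors in any fixed order, define
\begin{equation}\label{word}
w(x)=\prod_{i<j}\big[\,g_{ij}e^{x_i}g_{ij}^{-1},\ g_{ji}e^{x_j}g_{ji}^{-1}\,\big].
\end{equation}

\begin{lemma}\label{tree}
The map \eqref{word} is nondegenerate.
\end{lemma}
\begin{proof}
If all variables other than $x_i$ and $x_j$ vanish, only one commutator remains. Hence, for $i<j$,
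$$\Phi_{ij}=\ad Z_{ij},\qquad Z_{ij}=[(\Ad g_{ij})X_i,(\Ad g_{ji})X_j].$$
It suffices to show that the $Z_{ij}$ span $\g$.

For a string $u$ of length at most $d$, let $V_u\neq0$ be the span of those $X_i$ for which $i$ begins with $u$. Start from the empty string, and append letters as long as some letter lowers $\dim V_u$. This happens at most $d-1$ times. So we reach a string $u$ of length less than $d$ with $V_{ua}=V_u$ for every letter $a$.

Fix a nonzero $X\in V_u$ and letters $a<b$. Whenever $i$ begins with $ua$ and $j$ with $ub$, we have $g_{ij}=g_a$ and $g_{ji}=g_b$. Since $X\in V_{ua}\cap V_{ub}$, bilinearity shows that the span of the $Z_{ij}$ contains $[(\Ad g_a)X,(\Ad g_b)X]$. The vectors $(\Ad g_a)X$ span $EX=\g$, so these brackets span $[\g,\g]=\g$.
\end{proof}

\subsection{Producing rich sets}

A compactly supported probability measure is \emph{$\kappa$-Frostman} if it gives mass $O(r^\kappa)$ to every ball of radius $r$.

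\begin{proposition}\label{rich}
Let $w:\g^I\to G$ be nondegenerate. There is $r_0>0$ with the following property. Let $\kappa\in(0,1]$, and fix a $\kappa$-Frostman measure $\mu$ on $\ball(0,r_0)\subset\g$. Let $\lambda$ be the law of $e^yw(x)$, where $y$ and the $x_i$ are independent with law $\mu$. If $a_0\in\supp\lambda$ and $B$ is a Borel set with $\lambda(a_0B)\gtrsim1$, then $B\cap U$ is $\kappa$-rich.
\end{proposition}
\begin{proof}
The constants in $O(r_0)$ below depend only on $w$. The support of $\lambda$ lies within $O(r_0)$ of $1$, so we may choose $r_0$ such that $a_0^{-1}\supp\lambda\subset U$, and then assume $B\subset U$. Conditioning on $x$ shows that $\lambda$ is $\kappa$-Frostman, and therefore $N(B,r)\gtrsim r^{-\kappa}$.

It remains to find a good basis. Fix $y\in\supp\mu$ such that the set
$$\Omega=\{x\in(\supp\mu)^I: a_0^{-1}e^yw(x)\in B\}$$
has measure $p\gtrsim1$ for $\mu^{\otimes I}$. Let $x,x'$ be independent with law $\mu^{\otimes I}$. By the Cauchy--Schwarz inequality, applied once in each coordinate, the box $\prod_i\{x_i,x_i'\}$ lies in $\Omega$ with probability at least $p^{2^{\#I}}$. The probability that some side length $\ell_i=\|x_i'-x_i\|$ is at most $\rho$ is $O(\rho^\kappa)$. Hence $\Omega$ contains a box with $\ell_i\gtrsim1$ for all $i$. Put $X_i=(x_i'-x_i)/\ell_i$.

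The map $\Psi=\Ad(a_0^{-1}e^yw(\cdot))$ sends the vertices of this box into $\Ad B$. On $\ball(0,r_0)^I$, its first and second derivatives differ by $O(r_0)$ from those of $\Ad w$ at $0$. Integrating along an edge and over a two-dimensional face, we see that the first and second differences of $\Psi$ on the box are
\begin{equation}\label{diff}
\ell_i\big(\Phi_i+O(r_0)\big)\qquad\text{and}\qquad\ell_i\ell_j\big(\Phi_{ij}+O(r_0)\big).
\end{equation}
Each of them is a signed sum of at most four elements of $\Ad B$.

The span of the products of at most $m$ of the operators $\Phi_i,\Phi_{ij}$ increases strictly with $m$ until it equals $E$. So some $n$ products, each of length at most $n$, form a basis. The largest absolute value of the determinant of such a family is a continuous positive function of the unit vectors $X_i$, so it is bounded below in terms of $w$. We can thus choose $r_0$, in terms of $w$ only, such that the errors $O(r_0)$ change this determinant by at most half. As $\ell_i\gtrsim1$, the corresponding products of the elements \eqref{diff} form a good basis, and they lie in $\gen{\Ad B}_{4^n}$.
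\end{proof}

\section{Slow growth and dimension increment}\label{sec:increment}

We use Frostman's Lemma in the following form \cite[Chapter~8]{mattila}: if $A\subset G$ is Borel and $0<\kappa<\hd A$, then some $\kappa$-Frostman measure has its support in $A$. Both theorems follow from the next statement.

\begin{proposition}\label{increment}
Let $\lambda$ be as in Proposition~\ref{rich}, and let $\Lambda=\supp\lambda$. Given $\sigma>0$, there is $\epsilon>0$, depending only on $G$, $\#I$, $\kappa$ and $\sigma$, such that every Borel set $A\subset G$ with $\sigma\leq\hd A\leq d-\sigma$ satisfies
$$\hd A\Lambda A\geq\hd A+\epsilon.$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $0<\hd H<d$. By density, $\Ad H$ spans $E$, so we can take the constants $g_1,\dots,g_n$ of \eqref{word} in $H$. Choose a $\kappa$-Frostman measure with support in $H$, for some $\kappa\in(0,1]$, and a point $h$ of its support. Restrict the measure to a sufficiently small ball around $h$, normalize it, and push it forward by $g\mapsto\log(h^{-1}g)$. This gives a measure $\mu$ as in Proposition~\ref{rich}, with $\exp(\supp\mu)\subset H$. Then $\Lambda\subset H$, so $H\Lambda H=H$, contrary to Proposition~\ref{increment}.
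\end{proof}

For the proof of Proposition~\ref{increment} we need a version of the Balog--Szemerédi--Gowers Lemma. Since $G$ is simple, its Haar measure $|\cdot|$ is invariant under left and right translations and under inversion.

\begin{lemma}\label{bsg}
Fix compactly supported probability measures $\nu_0$ and $\lambda$ on $G$, and let $\alpha>0$ and $\delta\in(0,1)$. Suppose that $\nu_0(\ball(x,\delta))\lesssim\delta^\alpha$ for all $x$, and that $\nu_0*\lambda*\nu_0$ gives mass $\gtrsim1$ to a union of $\lesssim\delta^{-\alpha}$ balls of radius $\delta$. Then there are $a_0\in\supp\lambda$ and a symmetric closed set $B$ containing $1$ such that
$$\lambda(a_0B)\gtrsim1\qquad\text{and}\qquad N(B^k,\delta)\lesssim\delta^{-\alpha}\quad\text{for each fixed }k.$$
The implicit exponents depend on $k$ but not on $\alpha$.
\end{lemma}
\begin{proof}
Put $v=\delta^{d-\alpha}$. Let $\nu$ be the convolution of $\nu_0$ with the uniform probability measure on $\ball(1,\delta)$, and let $m=\nu*\lambda$. Both $\nu$ and $m$ have density at most $\|\nu\|_\infty\lesssim1/v$. Among the given balls, keep those meeting the support of $\nu_0*\lambda*\nu_0$, and enlarge them by a suitable constant factor. Their union $F$ lies in a fixed bounded set and satisfies
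$$|F|\lesssim v\qquad\text{and}\qquad p:=m*\nu(F)\gtrsim1.$$

\smallskip
\noindent\underline{A}. \emph{A set $X$ with few quotients.}
Call a pair $(x,u)$ \emph{bad} if $\nu(x^{-1}F\cap u^{-1}F)<p^2/16$. Let $V=Fz^{-1}$, where $z$ has law $\nu$. The expectation of $m(V)$ is $p$, and a given bad pair lies in $V\times V$ with probability less than $p^2/16$. So for some $z\in\supp\nu$,
$$m(V)^2-8\,m^{\otimes2}(\text{bad pairs in }V\times V)\geq p^2/2.$$
Fix this $z$. Let $X$ be the set of $x\in V$ such that $m\{u\in V:(x,u)\text{ is bad}\}\leq m(V)/4$. By Markov's inequality, $m(X)\geq m(V)/2\gtrsim1$.

Let $\varphi(g)=|F\cap gF|$. Then $\int\varphi=|F|^2$, and $\varphi(xu^{-1})=\varphi(ux^{-1})\gtrsim v$ whenever $(x,u)$ is not bad. Given $x,x'\in X$, the points $u\in V$ that form a bad pair with neither have $m$-measure at least $m(V)/2$, hence Haar measure $\gtrsim v$. Thus
$$\varphi*\varphi(xx'^{-1})=\int\varphi(xu^{-1})\varphi(ux'^{-1})\,du\gtrsim v^3.$$
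So the function $\psi=v^{-3}\varphi*\varphi$ satisfies $\psi\gtrsim1$ on $XX^{-1}$, and $\int\psi\lesssim v$.

\smallskip
\noindent\underline{B}. \emph{The set $B$.}
Put $\tau=m(X)^2/(2\|\nu\|_\infty)\gtrsim v$ and
$$B=\{g\in G:|X\cap Xg|\geq\tau\}.$$
This set is closed and symmetric, contains $1$, and lies in the bounded set $X^{-1}X$. By the Cauchy--Schwarz inequality,
$$\iint\nu(Xa^{-1}\cap Xa_0^{-1})\,d\lambda(a)\,d\lambda(a_0)=\int\lambda(y^{-1}X)^2\,d\nu(y)\geq m(X)^2.$$
So for some $a_0\in\supp\lambda$, the points $a$ with $\nu(Xa^{-1}\cap Xa_0^{-1})\geq m(X)^2/2$ have $\lambda$-measure at least $m(X)^2/2$. For these points $a_0^{-1}a\in B$. Hence $\lambda(a_0B)\gtrsim1$.

\smallskip
\noindent\underline{C}. \emph{Powers of $B$.}
For $x,x'\in X$ and $g_1,\dots,g_k\in B$, the value of $\psi^{*(k+1)}$ at $xg_1\cdots g_kx'^{-1}$ is
$$\int\psi(xu_1^{-1})\,\psi(u_1g_1u_2^{-1})\cdots\psi(u_kg_kx'^{-1})\,du_1\cdots du_k.$$
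Restricting each $u_i$ to $X\cap Xg_i^{-1}$ shows that this is $\gtrsim v^k$. Since $\int\psi^{*(k+1)}\lesssim v^{k+1}$, it follows that $XB^k$ lies in a set of Haar measure $\lesssim v$.

Finally, $X\subset Fz^{-1}$ has measure $\gtrsim v$ and is covered by $\lesssim\delta^{-\alpha}$ balls of radius $\delta$. One of these meets $X$ in a set $X_0$ with $|X_0|\gtrsim\delta^d$. As $B^k$ is bounded, there is a constant $C$ such that the sets $X_0g$ are disjoint when $g$ runs over a $C\delta$-separated subset of $B^k$. Therefore $N(B^k,\delta)\lesssim v\delta^{-d}=\delta^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{increment}]
Let $\alpha=\hd A$, and suppose that $\hd A\Lambda A<\alpha+\epsilon$ for some $\epsilon\in(0,\sigma)$. We bound $\epsilon$ from below. Let $\nu_0$ be an $(\alpha-\epsilon)$-Frostman measure with support in $A$.

For any $j_0\geq2$, we can cover $A\Lambda A$ by balls of radii $2^{-j}$, $j\geq j_0$, using at most $2^{j(\alpha+\epsilon)}$ balls of radius $2^{-j}$. Since $\sum_{j\geq2}j^{-2}<1$, for some $j\geq j_0$ the union of the balls of radius $2^{-j}$ has mass at least $j^{-2}$ for $\nu_0*\lambda*\nu_0$. So the hypotheses of Lemma~\ref{bsg} hold, with $K=\delta^{-\epsilon}$, along a sequence of scales $\delta=2^{-j}$ tending to $0$.

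Let $B$ be the set given by that lemma. By Proposition~\ref{rich}, $B\cap U$ is $\kappa$-rich. Proposition~\ref{growth}, with $s=d-\sigma/2$, gives
$$\delta^{-d+\sigma/2}\lesssim N(B^k,\delta)\lesssim\delta^{-\alpha}\leq\delta^{-d+\sigma}.$$
Thus $\delta^{-\sigma/2}\leq C\delta^{-c\epsilon}$, where $C$ is independent of $\delta$, and $c$ depends only on $G$, $\#I$, $\kappa$ and $\sigma$. Letting $\delta\to0$ yields $\epsilon\geq\sigma/(2c)$.
\end{proof}

\section{Words without inverses}\label{sec:positive}

The word \eqref{word} involves inverses, which Theorem~\ref{quant} does not allow. We replace it by a generic positive word, using the following standard facts about semialgebraic sets \cite[Chapter~2]{bcr}, \cite[Chapter~4]{vdd}. A projection of such a set is semialgebraic, of no larger dimension. If the projection has dimension at most $e$ and all fibres have dimension at most $e'$, then the set has dimension at most $e+e'$. Taking the Zariski closure preserves dimension. Note that $\Ad G$, the identity component of the automorphism group of $\g$, is semialgebraic and is a connected analytic manifold.

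\begin{lemma}\label{generic}
There are a finite set $I$, indices $i_1,\dots,i_L\in I$, and a polynomial $f$ on $E^{\times L}$, not identically zero on $(\Ad G)^{\times L}$, such that
$$w(x)=\exp(p_1x_{i_1})\cdots\exp(p_Lx_{i_L})$$
is nondegenerate for every $p\in(\Ad G)^{\times L}$ with $f(p)\neq0$.
\end{lemma}
\begin{proof}
Let $m=3d(n+1)$. We use variables $x_1,\dots,x_m,y_1,\dots,y_m$, parameters $p=(a_{ij},b_{ij})$ in $\Ad G$, and the word
$$w=\prod_{i=1}^m\prod_{j=1}^m\exp(a_{ij}y_j)\exp(b_{ij}x_i).$$
Take nonzero directions $X_i,Y_j$. From the mixed derivative of $\Ad w$ along $X_i$ and $Y_j$, subtract the product of the two first derivatives, in that order. The result is $\ad Z_{ij}$, where
$$Z_{ij}=[a_{ij}Y_j,T_{ij}]+\sum_{i'<i}[a_{i'j}Y_j,T_{i1}],\qquad T_{ij}=\sum_{j'\geq j}b_{ij'}X_i.$$
So if $w$ is degenerate, there are such directions and a nonzero linear form $\theta$ on $\g$ with $\theta(Z_{ij})=0$ for all $i,j$. The set of parameters for which this occurs is semialgebraic, and it suffices to show that it has positive codimension.

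Outside a set of positive codimension, $b$ has the property that for each $i$, any $n$ consecutive $b_{ij}$ span $E$. Fix such a $b$, and fix $(X,Y,\theta)$. For each $i$, any $n+1$ consecutive $T_{ij}$ span $\g$, so the form $\theta_{ij}=\theta([\,\cdot\,,T_{ij}])$ is nonzero for one of them. This gives at least $3dm$ pairs $(i,j)$.

For each such pair, the function $a\mapsto\theta_{ij}(aY_j)$ is nonconstant on $\Ad G$. Indeed, if it were constant, differentiating would show that $\theta_{ij}$ vanishes on $E[\g,Y_j]=\g$. Hence, once the $a_{i'j}$ with $i'<i$ are chosen, the equation $\theta(Z_{ij})=0$ confines $a_{ij}$ to a set of dimension less than $d$. The solutions $(a_{ij})$ therefore have codimension at least $3dm$. The triples $(X,Y,\theta)$ form a set of dimension $(2m+1)d<3dm$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quant}]
Let $A_1=A\cup\{1\}$. For each $D$ there is $q=q(G,D)$ such that a polynomial of degree at most $D$ vanishing on $\Ad(A_1^q)$ vanishes on $\Ad G$. Indeed, its value at $\Ad g$ is a linear function of $\pi(g)=(1\oplus\Ad g)^{\otimes D}$. The spans of $\pi(A_1^q)$ stabilize by $q=(d+1)^{2D}$. Their limit is a matrix algebra, so it is closed and contains the inverses of its invertible elements, and hence contains $\pi(G)$. Taking one variable at a time gives the same statement for polynomials on $E^{\times L}$.

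Let $\kappa=\min(1,\sigma/2)$. Take a $\kappa$-Frostman measure with support in $A$, and a point $h$ of its support. For $g_1,\dots,g_L\in G$, put $u_l=g_1h\cdots g_lh$. With $f$ as in Lemma~\ref{generic}, $f(\Ad u_1,\dots,\Ad u_L)$ is a polynomial in the $\Ad g_l$ of degree at most $L\deg f$, and it does not vanish identically. So it is nonzero for some $g_1,\dots,g_L\in A_1^q$, where $q$ depends only on $G$. The resulting nondegenerate map is
$$w(x)=g_1he^{x_{i_1}}\cdots g_Lhe^{x_{i_L}}\,u_L^{-1}.$$
Construct $\mu$ as in the proof of Theorem~\ref{main}, so that $h\exp(\supp\mu)\subset A$. Then $\Lambda\subset h^{-1}A_1^{L(q+1)+1}u_L^{-1}$. Put $A'=u_LAh$ and $k=L(q+1)+3$. We have $A'\Lambda A'\subset u_LA_1^kh$, so Proposition~\ref{increment}, applied to $A'$, gives $\hd A_1^k\geq\hd A+\epsilon$ with $\epsilon=\epsilon(G,\sigma)$. Finally, $\hd A_1^k=\hd A^k$, because $A^k$ contains a translate of $A^j$ for every $j\leq k$.
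\end{proof}

\end{document}
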